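# Positivity and the Profile of Double Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized parton distributions (GPDs) are usually modeled by a double distribution (DD) equal to a zero-skewness distribution $q(x,t)$ times a $t$-independent profile. We study when such models obey the full set of positivity bounds. For DDs with non-negative Taylor coefficients in $t$, we bound the $x$-dependence of the transverse size of the hadron in terms of the profile width. If the transverse tail depends on $x$, the variance of the profile of the $n$th $t$-derivative must fall like $1/n$, up to logarithms. A fixed profile of nonzero width requires $q(x,t)$ to have a singularity at an $x$-independent point $t_0\le 4M^2$, and every such $t_0>0$ occurs. Hence the standard Regge and exponential models violate positivity in every interval of $x$, whatever their slopes, profile parameters and helicity-flip distribution $E$. For $t$-independent DDs with the profile $(1-u^2)^N$, we find all admissible parton densities.

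## I. Introduction

Nonforward matrix elements of light-cone operators are described by GPDs $H(x,\xi,t)$ or by the DDs $f(\beta,\alpha,t)$ that generate them [1]. Radyushkin [2] used DDs to secure polynomiality and proposed to model them as the product of a parton density and a normalized profile. With the $t$-dependence placed in the density, the ansatz reads

$$f(\beta,\alpha,t)=h(\beta,\alpha)\,q(\beta,t),\qquad q(x,t)=H(x,0,t).\tag{1}$$

It underlies the Regge versions of the Vanderhaeghen–Guichon–Guidal (VGG) model [3] and the Goloskokov–Kroll (GK) model [4]. Ref. [2] also observed that the profile is restricted by the inequality [5]

$$H(x,\xi)\le\sqrt{\frac{q(x_1)\,q(x_2)}{1-\xi^2}},\qquad x_{1,2}=\frac{x\pm\xi}{1\pm\xi},\tag{2}$$

and tested it on three examples.

Pobylitsa [6] showed that (2) belongs to an infinite family of bounds; see also Ref. [7]. Distributions satisfying these bounds have been built from integral representations and triangle graphs [8], and from light-front wave functions [9,10]. Müller and Hwang [9] noticed that their diquark models reduce to (1) at $t=0$, but carry their $t$-dependence in the profile. Individual bounds have also been tested in particular models [11] or imposed numerically [12]. To our knowledge, these studies leave open whether a suitable choice of $h$ and $q$ can make the usual $t$-dependent ansatz consistent with all the bounds.

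Our goal is to answer this question. We derive an inequality between the profile width and the transverse size which does not assume factorization (Section III). We use it to show that a fixed profile is incompatible with any entire, non-constant $t$-dependence (Section IV). We then solve the $t$-independent case exactly for the standard profiles (Section V), and apply the results to models (Section VI).

## II. Double distributions and positivity bounds

We work in the region $x>|\xi|$, where

$$H(x,\xi,t)=\int_0^1 d\beta\int_{-1+\beta}^{1-\beta}d\alpha\;\delta(x-\beta-\xi\alpha)\,f(\beta,\alpha,t).\tag{3}$$

Terms supported at $\beta\le0$, including the $D$-term, do not contribute there. Following Refs. [6,8], we introduce

$$r_{1,2}=\frac1{1-x_{1,2}}=r\pm\eta,\qquad r=\frac1{1-x},\qquad \eta=\xi r.$$

For the DD we use $\rho=1/(1-\beta)$ and $u=\alpha/(1-\beta)$, and write

$$(1-\beta)\,f(\beta,\alpha,t)\,d\alpha=\varphi(\rho,u,t)\,\pi(du).$$

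Here $\pi$ is a fixed, even, finite positive measure on $[-1,1]$, and $\varphi$ is even in $u$. Integration over $\beta$ in (3) gives

$$(1-x)\,H(x,\xi,t)=\int\varphi(r-u\eta,u,t)\,\pi(du).\tag{4}$$

At $\xi=0$ this equals $k(r,t)\equiv(1-x)\,q(x,t)$. The standard profiles [2,13] correspond to $\varphi=k(\rho,t)$ and the probability measures

$$\pi_N(du)\propto(1-u^2)^N du,\qquad \langle u^2\rangle=\frac1{2N+3},\qquad N>-1.\tag{5}$$

For them, (4) averages $k$ over the interval $[r_2,r_1]$. This is the exact form of the small-skewness averaging formula of Ref. [2].

To state the bounds, give the spectators unit plus momentum. The hadron, of mass $M$, then has plus momentum $r_i$ and transverse momentum $r_iz_i$. We treat $Z=z_2-z_1$ as a complex number, so that

$$t=t_{\min}-r_1r_2|Z|^2,\qquad t_{\min}=-\frac{4M^2\xi^2}{1-\xi^2}=-\frac{4M^2\eta^2}{r_1r_2}.$$

Pobylitsa's condition for unpolarized quarks in a nucleon (Ref. [6], Eqs. (16) and (C1), divided by $2\sqrt{r_1r_2}$) is that

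$$\begin{pmatrix}G&-\bar Z E/2M\\ ZE/2M&G\end{pmatrix},\qquad G=(1-x)\Big[H-\frac{\xi^2}{1-\xi^2}E\Big],\tag{6}$$

be a positive semidefinite kernel in $(r,z)$ and the hadron helicity. This is what we call *positivity*. We assume no model for $E$.

For gluons and for spinless hadrons, the kernel differs from (6) by a non-negative power of $r$, with $E=0$ for spin zero [6,8]. The kernel $1/r=2\int_0^\infty e^{-s(r_1+r_2)}ds$ is positive, and products of positive kernels are positive. Thus every necessary condition derived below holds in those cases too.

Fix a closed interval $I\subset(0,1)$, and use the same letters for intervals in $x$ and their images in $r$. In Sections II–IV we use positivity only for $x_1,x_2\in I$, and we make two assumptions on $I$.

**(a)** The function $\varphi$ is bounded, continuous in $\rho$, and analytic in $t$ in some disc $|t|<T$.

**(b)** The derivatives $\varphi_n=\partial_t^n\varphi|_{t=0}$ are non-negative. Also $q(x,0)>0$ and $\partial_tq(x,0)>0$, so the transverse radius is nonzero.

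Define

$$k_n(r)=\int\varphi_n\,\pi(du),\qquad w_n(r)=\int u^2\varphi_n\,\pi(du).$$

Then $0\le w_n\le k_n$, and $w_n/k_n$ is the variance of the profile of the $n$th $t$-derivative of the DD.

For fixed $r_1,r_2$, the kernel (6) gives a positive definite $4\times4$ matrix function of $Z$. By Bochner's theorem, it is the Fourier transform of a positive semidefinite matrix of measures in the conjugate variable $\mathbf y$. The diagonal entries $\mu_i$ have the transforms $k(r_i,-r_i^2|Z|^2)$. Each entry $\mu_{12}$ connecting $r_1$ to $r_2$ obeys

$$\Big(\int|AB|\,d|\mu_{12}|\Big)^2\le\int|A|^2d\mu_1\int|B|^2d\mu_2.\tag{7}$$

By (a), all moments of $\mu_i$ exist, and

$$\int|\mathbf y|^{2n}d\mu_i=4^nn!\,r_i^{2n}k_n(r_i).\tag{8}$$

In terms of the usual impact parameter $\mathbf b=\mathbf y/r$, this says

$$m_n(x)\equiv\int d^2b\;b^{2n}q(x,\mathbf b)=4^nn!\,r\,k_n(r).$$

Hence $m_n$ is non-negative and log-convex in $n$. For the ansatz (1) with $h\ge0$, the condition $\varphi_n\ge0$ is therefore automatic. Log-convexity and (b) give $k_n>0$ for all $n$.

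The inequality (2) can now be continued to timelike momentum transfer. For $\tau>0$, let $q(x,\tau)$ denote the sum of the Taylor series, and suppose it is finite at $x_1$ and $x_2$. Put $\lambda_i=\sqrt\tau/2r_i$, and let $y$ be the first component of $\mathbf y$. Rotational invariance and (8) give

$$\int e^{\pm2\lambda_iy}\,d\mu_i=k(r_i,\tau).$$

Take $Z$ real and use (7) with $A=e^{\pm\lambda_1y}$, $B=e^{\pm\lambda_2y}$. It follows that $G$ and $ZE/2M$ extend analytically to the strip

$$|\mathrm{Im}\,Z|<\lambda_1+\lambda_2=\frac{r\sqrt\tau}{r_1r_2}.$$

They are continuous on the closed strip and bounded there by $\sqrt{k(r_1,\tau)k(r_2,\tau)}$. The first is even in $Z$ and the second is odd. So $G$, $E$ and $H$ are analytic functions of $t$ in the disc $|t-t_{\min}|<\tau/(1-\xi^2)$. At $Z=i(\lambda_1+\lambda_2)$ we obtain

$$|H(x,\xi,t_\tau)|\le\Big(1+\frac{2M\xi^2}{\sqrt\tau}\Big)\sqrt{\frac{q(x_1,\tau)\,q(x_2,\tau)}{1-\xi^2}},\qquad t_\tau=\tau+\frac{\xi^2(\tau-4M^2)}{1-\xi^2}.\tag{9}$$

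The second term in parentheses accounts for $E$. Note that $t_\tau>\tau$ exactly when $\tau>4M^2$ and $\xi\neq0$.

Next, let $G_n$ and $E_n$ be the $n$th $t$-derivatives at $t_{\min}$. At $Z=0$,

$$(-\nabla_Z^2)^nG=4^nn!\,(r_1r_2)^nG_n,\qquad (-\nabla_Z^2)^n\partial_Z(ZE)=4^n(n+1)!\,(r_1r_2)^nE_n.$$

Use (7) and (8) with $A=|\mathbf y|^n$, and with $B=|\mathbf y|^n$ or $|\mathbf y|^{n+1}$, respectively. This gives

$$|G_n|\le\sqrt{k_n(r_1)k_n(r_2)},\qquad |E_n|\le2Mr_2\sqrt{\frac{k_n(r_1)k_{n+1}(r_2)}{n+1}}.\tag{10}$$

The first inequality is of the type found in Ref. [6]. The second is a skewed relative of Burkardt's bounds on $E$ [7].

## III. Profile width and transverse size

Put

$$v_n=\min_I\frac{w_n}{k_n},\qquad R_n=\max_I\frac{k_{n+1}}{k_n},\qquad m_n(J)=\int_Jm_n(x)\,dx.$$

Our basic result is the following. *Under (a) and (b), positivity implies that, for any two closed intervals $J,J'$ of positive length in the interior of $I$,*

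$$\left|\ln\frac{m_n(J)}{m_n(J')}\right|\le C\left[\frac1{v_n}+\sqrt{\frac{R_n}{v_n}}\right],\qquad R_n\le C\,n\ln^2n\quad(n\ge2).\tag{11}$$

Here and below, constants $C$ do not depend on $n$.

We begin with $R_n$. Cauchy's estimate gives $m_n(x)\le(Cn)^{2n}$. Log-convexity gives $m_n\ge m_0(m_1/m_0)^n\ge C^{-n}$. Both bounds are uniform on $I$. For any integer $j\ge1$, log-convexity also gives

$$\frac{m_{n+1}}{m_n}\le\Big(\frac{m_{n+j}}{m_n}\Big)^{1/j}\le[C(n+j)]^{2+2n/j}\,C^{n/j}.$$

For $j=\lceil n\ln n\rceil$, the right side is $O(n^2\ln^2n)$. Since $m_{n+1}/m_n=4(n+1)k_{n+1}/k_n$, the bound on $R_n$ follows.

To prove the first inequality, take a non-negative $C^2$ function $\chi(r)$ supported in the interior of $I$. The first bound in (10) and the Schwarz inequality give

$$\int dr\,\chi(r+\eta)\chi(r-\eta)\,G_n\le\int dr\,\chi^2k_n.\tag{12}$$

We expand the left side for small $\eta$ at fixed $n$. By (4) and (6),

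$$G_n=\int\big[\varphi_n+t_{\min}\varphi_{n+1}\big](r-u\eta,u)\,\pi(du)-\frac{\eta^2}{r\,r_1r_2}E_n+O(\eta^4).$$

All of $r,r_1,r_2$ exceed 1. Hence, using (10) for $E_n$, the terms with $t_{\min}$ and $E_n$ contribute at least

$$-\eta^2A_n\int\chi^2k_n\,dr+o(\eta^2),\qquad A_n=4M^2R_n+2M\sqrt{R_n}.$$

In the term with $\varphi_n$, change variables to $\rho=r-u\eta$ and use

$$\chi\big(\rho+(u+1)\eta\big)\,\chi\big(\rho+(u-1)\eta\big)=\chi^2+2u\eta\,\chi\chi'+\eta^2\big[(1+u^2)\chi\chi''-(1-u^2)\chi'^2\big]+o(\eta^2).$$

The first term cancels the right side of (12), and the second integrates to zero because it is odd in $u$. At order $\eta^2$ we find

$$\int\big[(k_n+w_n)\chi\chi''-(k_n-w_n)\chi'^2\big]dr\le A_n\int\chi^2k_n\,dr.\tag{13}$$

No derivative of the DD with respect to $\beta$ has been used.

We now choose $\chi$. We may suppose $v_n>0$. Write $J'=[\rho_1,\rho_2]$, let $D$ be the length of $I$ in $r$, and fix an interior point $r_*$ of $I$ strictly to the right of both $J$ and $J'$. Let $\theta$ be a fixed smooth function rising from 0 for $r\le\rho_1$ to 1 for $r\ge\rho_2$. Take

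$$\chi(r)=\theta(r)\Big[\frac{(r_*-r)_+}{D}\Big]^\nu,\qquad \nu=\max\Big\{3,\ \frac2{v_n},\ D\sqrt{\frac{2A_n}{v_n}}\Big\}.$$

For $\rho_2<r<r_*$ we have $\chi\chi''>0$. There the integrand on the left of (13) is at least

$$\big[(1+v_n)\nu(\nu-1)-(1-v_n)\nu^2\big]\frac{\chi^2k_n}{(r_*-r)^2}\ \ge\ \frac{v_n\nu^2}{D^2}\,\chi^2k_n,$$

where we used $v_n\nu\ge2\ge1+v_n$. By the choice of $\nu$,

$$\frac{v_n\nu^2}{D^2}-A_n\ge\frac{v_n\nu^2}{2D^2}\ge\frac1{D^2}.$$

On $J'$, both integrands in (13) are bounded in modulus by $C\nu^2k_n$. Therefore

$$\int_{\rho_2}^{r_*}\chi^2k_n\,dr\le C\nu^2\int_{J'}k_n\,dr.$$

On the part of $J$ to the right of $J'$ we have $\chi\ge e^{-C\nu}$. The part to the left of $J'$ is treated by the mirror image of this argument. Together these give

$$\int_Jk_n\,dr\le e^{C\nu}\int_{J'}k_n\,dr.$$

Now $m_n(J)=4^nn!\int_Jk_n\,dr/r$, with $r$ bounded above and below on $I$. Moreover, $A_n\le5M^2R_n+1$ and $v_n\le1$. Exchanging $J$ and $J'$ completes the proof of (11).

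Suppose now that the transverse tail depends on $x$, in the sense that $m_n(J)/m_n(J')$ grows exponentially along some sequence of $n$. Along that sequence, (11) requires

$$v_n\le C\Big(\frac1n+\frac{R_n}{n^2}\Big)\le C\,\frac{\ln^2n}{n}.\tag{14}$$

For exponential or multipole $t$-dependence, $R_n=O(n)$ and the logarithms are absent. In the language of (5), the profile parameter of the $n$th $t$-derivative must then grow at least linearly with $n$.

## IV. Distributions with a fixed profile

For the ansatz (1) with $h\ge0$, the variance $v_n$ does not depend on $n$. It is positive unless $h$ reduces to $\delta(\alpha)$ at some point of $I$. We treat a wider class. Define

$$Q_J(t)=\int_Jq(x,t)\,dx$$

for $t\ge0$ by its Taylor series, whose coefficients are positive.

*Assume (a), (b) and positivity, and suppose that $n v_n/\ln^2n\to\infty$. Then the radius of convergence $t_0$ of $Q_J$ is the same for all intervals $J$ inside $I$, and*

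$$t_0\le4M^2.\tag{15}$$

*In particular, $q(x,t)$ cannot be an entire function of $t$.*

Under the hypothesis, the right side of the first inequality in (11) is $o(n)$. Hence, for every $\epsilon>0$ and all $t\ge0$,

$$Q_{J'}(t)\le C_\epsilon\,Q_J\big((1+\epsilon)t\big).\tag{16}$$

This proves that $t_0$ is independent of $J$. We shall use Pringsheim's theorem: a power series with non-negative coefficients is singular at the positive point of its circle of convergence. In particular, $t_0$ is a singular point if it is finite.

Suppose that $t_0>4M^2$. Fix $J$ and a small $\xi>0$, and let $X$ be the interval $J$ enlarged by $\xi$ at both ends. We take $\xi$ so small that $|t_{\min}|<T$, and that $x_1,x_2$ lie in one interval $J'$ inside $I$ for all $x\in X$.

Choose $\tau$ with $4M^2<\tau<t_0$. Since $Q_{J'}(\tau)$ is finite, so are $q(x_1,\tau)$ and $q(x_2,\tau)$ for almost every $x\in X$. For these $x$, Section II shows that $H(x,\xi,t)$ continues analytically along $0\le t<t_\tau$. By (4) and (b), its Taylor coefficients at $t=0$ are non-negative. Pringsheim's theorem implies that the series converges for $t<t_\tau$. By monotone convergence, its sum at $t_\tau$ obeys (9), where the factor in parentheses is less than 2.

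We integrate (9) over $x\in X$. On the left, $\beta\in J$ implies $\beta+\xi\alpha\in X$, so (3) gives, coefficient by coefficient,

$$\int_XH(x,\xi,t)\,dx\ge Q_J(t).$$

On the right, we use the Schwarz inequality and $dx=(1\pm\xi)\,dx_{1,2}$. The result is

$$Q_J(t_\tau)\le2\,Q_{J'}(\tau).\tag{17}$$

If $t_0$ is finite, then $t_\tau>t_0$ for $\tau$ close to $t_0$. The left side of (17) diverges while the right side is finite, a contradiction.

If $t_0=\infty$, then $t_\tau\ge(1+\xi^2)\tau$ for large $\tau$. Combining (17) and (16) with $\epsilon=\xi^2/2$, we get

$$Q_J(\gamma t)\le C\,Q_J(t),\qquad \gamma=\frac{1+\xi^2}{1+\xi^2/2}>1,$$

for all large $t$. Iteration shows that $Q_J$ grows at most like a power of $t$. This is impossible, because all its Taylor coefficients are positive. Thus (15) is proved.

## V. The factorized ansatz without $t$-dependence

Let the DD be $t$-independent, with profile $\pi_N$ and $E=0$. Positivity then means that

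$$G(r_1,r_2)=\int k\Big(\frac{1-u}2\,r_1+\frac{1+u}2\,r_2\Big)\,\pi_N(du)\tag{18}$$

is a positive kernel on $r_1,r_2>1$. This is the full version of the test (2) applied in Ref. [2]. Assume that $q$ is continuous on $(0,1)$ and that $(1-x)q(x)$ is bounded as $x\to1$.

*The kernel (18) is positive if and only if*

$$q(x)=(1-x)^{2N+1}\int_{[0,1]}\frac{\sigma(ds)}{[\,sx+(1-s)(1-x)\,]^{2N+2}}\tag{19}$$

*for some finite non-negative measure $\sigma$.*

In terms of $k$, Eq. (19) reads

$$k(r)=\int\sigma(ds)\,[1+(r-2)s]^{-2N-2}.\tag{20}$$

The average (18) is then a Feynman-parameter integral, and

$$G(r_1,r_2)=\int\sigma(ds)\,[1+(r_1-2)s]^{-N-1}\,[1+(r_2-2)s]^{-N-1}.$$

This kernel is positive, which proves sufficiency.

For necessity, suppose first that $k$ is smooth. With $(\cdot)_n$ the Pochhammer symbol, the matrix

$$\partial_{r_1}^i\partial_{r_2}^jG\Big|_{r_1=r_2=r}=(N+1)_i\,(N+1)_j\,\frac{k^{(i+j)}(r)}{(2N+2)_{i+j}}\tag{21}$$

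must be positive semidefinite. Its diagonal shows that all even derivatives of $k$ are non-negative.

A convex function bounded at infinity is non-increasing, and its second derivative is integrable at infinity. If that second derivative is itself non-negative and convex, it too is bounded at infinity. Induction gives $(-1)^nk^{(n)}\ge0$ for all $n$, so $k$ is completely monotone.

If $k$ is only continuous, apply this argument to smooth positive averages of the translates $k(r+s)$, $s>0$. Such averages preserve the positivity of (18), and complete monotonicity survives pointwise limits. By Bernstein's theorem [14], $k$ is a Laplace transform and is analytic for $\mathrm{Re}\,r>1$. Thus (21) applies to $k$ itself.

At $r=2$, Eq. (21) says that the numbers

$$c_n=\frac{(-1)^nk^{(n)}(2)}{(2N+2)_n}$$

form a positive semidefinite Hankel matrix $(c_{i+j})$. By Hamburger's theorem [14], $c_n=\int s^n\sigma(ds)$ for a non-negative measure on the real line. Analyticity in $|r-2|<1$ gives $\limsup|c_n|^{1/n}\le1$, so $\sigma$ is supported in $[-1,1]$. Summing the Taylor series yields (20) for $|r-2|<1$.

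It remains to exclude $s<0$. That part of (20) is a power series in $r-2$ with non-negative coefficients. Unless it vanishes, its radius of convergence is finite, and it is singular at some real $r>2$. But it equals $k$ minus the part with $s\ge0$, and both are analytic at every real $r>1$. So it vanishes, and (20) holds for all $r>1$ by analytic continuation.

As an application, take $q(x)=x^{-a}(1-x)^c$ with $c>-1$ and $a\le c+1$. *Positivity holds exactly when*

$$a\ge0\qquad\text{and}\qquad c\le2N+1.\tag{22}$$

Indeed, here $k=(r-1)^{-a}r^{-(c+1-a)}$. Any nonzero function (20) is non-increasing, and is at least a positive constant times $(r-1)^{-2N-2}$ for $r\ge2$. This forces (22).

Conversely, combine the three denominators $r-1$, $r/2$ and $1$ by Feynman parameters, with the non-negative exponents $a$, $c+1-a$ and $2N+1-c$. Every convex combination of them has the form $1+(r-2)s$ with $0\le s\le1$, so we obtain (20).

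The case $N=1$, $q=(1-x)^3$, found in Ref. [2] to saturate (2), corresponds to a point mass at $s=1/2$. A density falling like $(1-x)^7$ requires $N\ge3$.

## VI. Models for skewed distributions

Consider any finite sum of factorized terms with standard profiles,

$$f(\beta,\alpha,t)\,d\alpha=\sum_j q_j(\beta)\,e^{B_j(\beta)t}\,\pi_{N_j}(du).\tag{23}$$

Suppose that on an interval $I$ the $q_j$ are continuous and positive, and the $B_j$ are continuous and non-negative, with at least one $B_j$ positive. Then (a) and (b) hold, $v_n\ge\min_j(2N_j+3)^{-1}$, and $t_0=\infty$. By (15), *the model (23) violates positivity within $I$, however short $I$ is and however $E$ is chosen.*

This covers the Regge VGG models [3]. It also covers the GK model, which has $B_j=b_j+\alpha_j'\ln(1/\beta)$, with $N=1$ for valence quarks and $N=2$ for sea quarks and gluons [4]. The valence and sea terms are treated together, so we do not assume that either obeys the bounds separately.

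For a single term in (23), the violation can be located explicitly near the end points. Define

$$S_p(\epsilon)=(1-\epsilon^2)^{p/2}\int\frac{\pi_N(du)}{(1-\epsilon u)^p}=1+\frac{p\,(p-2N-2)}{2(2N+3)}\,\epsilon^2+O(\epsilon^4).$$

By (10), the ratio $G_n/\sqrt{k_n(r_1)k_n(r_2)}$ may not exceed 1. We evaluate it from (4) in two limits. In both, $Bt_{\min}\to0$, and the contribution of $E$ tends to zero by (10).

First let $x\to1$ at fixed $\xi$, with $q\sim(1-x)^c$ and $B\sim\alpha'(1-x)$. The ratio tends to $S_{c+n+1}(\xi)$, so the bound fails when $c+n>2N+1$. For the standard valence choice $N=1$, $c=3$, it fails already for the mean square impact parameter, $n=1$. In that case $S_5(\xi)=(1-\xi^2)^{-1/2}$.

Next let $x\to0$ with $\xi=\epsilon x$ and $n/\ln(1/x)\to\kappa$, taking $q\sim x^{-a}$ and $B=B_0+\alpha'\ln(1/x)$, $\alpha'>0$. Then $[B(\beta)/B(x)]^n$ tends to $(\beta/x)^{-\kappa}$, and the ratio tends to $S_{a+\kappa}(\epsilon)$. The bound fails for $\kappa>2N+2-a$. At small $x$, this violation thus involves high moments, which probe the periphery of the hadron.

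Two examples with $E=0$ show that the results of Sections III and IV are sharp.

The first shows that every $t_0$ allowed by (15) occurs with a fixed profile. With $\ell=M(1/r_1+1/r_2)$, we have

$$\frac1{4M^2-t}=\frac1{r_1r_2\,(|Z|^2+\ell^2)}=\frac1{2\pi r_1r_2}\int d^2y\int_0^\infty d\vartheta\;e^{i\mathbf Z\cdot\mathbf y-\ell|\mathbf y|\cosh\vartheta}.$$

The integrand factorizes into a function of $(r_2,z_2)$ times its complex conjugate at $(r_1,z_1)$, so this kernel is positive. For $0<t_0\le4M^2$ and $t\le0$, the convergent expansion

$$\frac1{t_0-t}=\sum_{j\ge0}\frac{(4M^2-t_0)^j}{(4M^2-t)^{j+1}}$$

shows that $1/(t_0-t)$ is a positive kernel as well. Hence any density (19), multiplied by a positive integer power of $(1-t/t_0)^{-1}$ and combined with the profile $\pi_N$, satisfies all the bounds (6).

The second shows that the rate $1/n$ in (14) is attained. It is a spectator model of the kind studied in Refs. [8,9]. For $N\ge0$ and $\mu>0$, take

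$$G=\int d^2z\;\psi(r_1,z_1-z)\,\psi(r_2,z_2-z),\qquad \psi(r,z)=\Big[r\,(|z|^2+\mu^2)+\frac{M^2}r\Big]^{-N-1}.$$

This overlap is a positive kernel. Combining the denominators and integrating over $z$ gives (4), with $\pi=\pi_N$ and

$$\varphi\propto\rho^{2N}\Big[\mu^2\rho^2+M^2-\tfrac14(1-u^2)\,t\Big]^{-2N-1}.$$

Each $t$-derivative brings down a factor $1-u^2$. Thus $v_n=1/(2N+2n+3)$ and $R_n=O(n)$. The singularity lies at $t=4(M^2+\mu^2\rho^2)$, which depends on $x$ and exceeds $4M^2$. For disjoint $J,J'$, both sides of the first inequality in (11) are of order $n$. The hypothesis of Section IV is therefore optimal up to logarithms.

## VII. Summary

We have shown that positivity ties the profile of a double distribution to its $t$-dependence. If the transverse tail varies with $x$, the profiles of successive $t$-derivatives must narrow at the rate (14). A fixed profile of nonzero width requires an $x$-independent singularity at $t_0\le4M^2$, and each such $t_0>0$ is possible. This excludes the Regge and exponential forms of the factorized ansatz. For $t$-independent DDs with the standard profiles, the admissible densities are exactly those of Eq. (19).

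These statements take the bounds (6) as given; beyond leading order, their validity depends on the factorization scheme [6]. They do not measure the effect of the violations on Compton amplitudes. For general $t$-dependence, such as a Regge factor times a dipole, our conditions are necessary and we have not shown them to be sufficient.
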